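\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\DeclareMathOperator{\dist}{d}
\DeclareMathOperator{\CAT}{\mathsf{CAT}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\abs}[1]{\lvert #1\rvert}

\begin{document}

\title[A short proof of the logarithm law]{A short proof of the logarithm law for spiraling geodesics in $\CAT(0)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Bray--Zimmer logarithm law for geodesics spiraling around a Morse convex subset of a $\CAT(0)$ space. A bounded overlap argument takes the place of two-sided shadow estimates, quasi-independence, and ergodicity.
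\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Sullivan~\cite{Sullivan}, the deepest cusp excursions of a typical geodesic in a noncompact hyperbolic manifold of finite volume grow like the logarithm of time. Hersonsky--Paulin~\cite{HP} found a law of the same kind for the time that a geodesic in negative curvature spends winding around a compact convex subset. Bray--Zimmer~\cite{BZ} extended it to $\CAT(0)$ spaces, where it applies, for example, to the flat tori in a non-positively curved 3-manifold built from hyperbolic pieces. The purpose of this note is to give an elementary proof of their theorem.

Let $\Gamma$ be a discrete group of isometries of a proper $\CAT(0)$ space $X$ and let $\Cc \subset X$ be convex. For $R>0$, an \emph{$R$-excursion} of a geodesic ray $\ell \colon [0,\infty) \to X$ is an interval $[a,b]$ such that $\ell([a,b])$ lies in the open $R$-neighborhood of $\alpha\Cc$ for some $\alpha \in \Gamma$. The \emph{penetration} $\mathfrak p_{\Cc,\epsilon}(\ell,t)$ is the supremum of the lengths of the $\epsilon$-excursions of $\ell$ which contain $t$, or $0$ if there are none. Given a base point $o \in X$, we write $\abs{\gamma} := \dist(o,\gamma o)$. The \emph{critical exponent} of a subgroup $H<\Gamma$ is
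\[
\delta(H) := \limsup_{t\to\infty} \frac1t \log \#\{\gamma \in H : \abs{\gamma} \leq t\}.
\]
The remaining terms in the following statement are defined in Section~\ref{s:prelim}.

\begin{theorem}[{Bray--Zimmer~\cite[Theorem 1.2]{BZ}}, see Section~\ref{s:loglaw}]\label{thm:main}
Suppose $X$ is a proper $\CAT(0)$ space, $\Gamma$ is a rank one discrete group of isometries of $X$ with $\delta(\Gamma)<\infty$, and $\Gamma_0<\Gamma$ acts cocompactly on a convex set $\Cc \subset X$. Suppose also that:
\begin{enumerate}
\item\label{a:morse} $\Cc$ is Morse.
\item\label{a:parallel} Any geodesic line parallel to a geodesic line in $\Cc$ is itself contained in $\Cc$.
\item\label{a:malnormal} $\Gamma_0$ is an almost malnormal subgroup of infinite index in $\Gamma$.
\item\label{a:count0} For each $o \in X$ there are $n_0>0$ and a polynomial $Q \colon \Rb \to (0,\infty)$ with
\[
\#\{\gamma \in \Gamma_0 : n \leq \abs{\gamma} \leq n+n_0\} \asymp Q(n)e^{\delta(\Gamma_0)n} \quad \text{for } n \geq 1.
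\]
\item\label{a:count} For each $o \in X$, we have $\#\{\gamma \in \Gamma : \abs{\gamma} \leq n\} \asymp e^{\delta(\Gamma)n}$ for $n \geq 1$.
\end{enumerate}
Let $\mu$ be a Patterson--Sullivan measure for $\Gamma$ of dimension $\delta(\Gamma)$. Then for $\mu$-almost every $\xi \in \partial X$, every geodesic ray $\ell$ limiting to $\xi$, and every $\epsilon>0$,
\[
\limsup_{t\to\infty} \frac{\mathfrak p_{\Cc,\epsilon}(\ell,t)}{\log t} = \frac{1}{\delta(\Gamma)-\delta(\Gamma_0)}.
\]
\end{theorem}

Apart from textbook facts, our proof quotes one result, which is also used in~\cite{BZ}: Morse subsets of $\CAT(0)$ spaces are strongly contracting~\cite{Cashen}.

\subsection{The assumptions of Theorem~\ref{thm:main}}

We never use the rank one assumption. Assumptions~\eqref{a:malnormal} and~\eqref{a:count0} serve only to show that $\Gamma_0$ is infinite and that $\delta(\Gamma_0)<\delta(\Gamma)$. In fact, we prove the logarithm law whenever $\Gamma_0$ is infinite and Assumptions~\eqref{a:morse}, \eqref{a:parallel}, and~\eqref{a:count} hold, with the convention $1/0=\infty$. In particular almost malnormality, on which the arguments of~\cite{HP} and~\cite{BZ} rely, can be dropped.

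\subsection{A zero-one law}

We work with rays whose excursions are all short, which are analogous to badly approximable numbers. Fix $\kappa>0$ and let
\[
\phi(t) := \kappa\log(1+t).
\]

\begin{definition}
Given $R>0$ and $K \geq 0$, a geodesic ray is \emph{$(R,K)$-tame} if each of its $R$-excursions $[a,b]$ satisfies
\[
b-a \leq \phi(a)+K.
\]
Let $\Tc_\kappa \subset \partial X$ be the set of endpoints of rays which are $(R,K)$-tame for some $R,K$.
\end{definition}

Theorem~\ref{thm:main} follows quickly from the next result.

\begin{theorem}[see Section~\ref{s:zeroone}]\label{thm:zeroone}
In the setting of Theorem~\ref{thm:main}, suppose only that $\Gamma_0$ is infinite and that Assumptions~\eqref{a:morse}, \eqref{a:parallel}, and~\eqref{a:count} hold. Let
\[
\Sigma_\kappa := \sum_{h \in \Gamma_0} e^{-(\delta(\Gamma)-1/\kappa)\abs{h}}.
\]
\begin{enumerate}
\item If $\Sigma_\kappa<\infty$, then $\mu(\Tc_\kappa)=1$.
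\item If $\Sigma_\kappa=\infty$, then $\mu(\Tc_\kappa)=0$.
\end{enumerate}
\end{theorem}

The first part is the usual application of the easy half of the Borel--Cantelli lemma. For the second, let $B$ be the set of endpoints of the rays from $o$ which are tame with fixed constants. For suitable $\gamma$, a ray from $o$ to $\gamma^{-1}B$ finishes a long excursion near $\gamma^{-1}o$ and is tame from then on. A ray has at most one \emph{last} long excursion, so these translates of $B$ have bounded overlap and their measures have a finite sum. If $\mu(B)>0$, that sum dominates a multiple of $\Sigma_\kappa$.

\subsection{Historical remarks}

Following the strategy of Hersonsky--Paulin, Bray--Zimmer derive Theorem~\ref{thm:main} from a Khinchin-type theorem. They estimate the shadows of the translates of $\Cc$ from both sides, count the translates in annuli, and prove disjointness and nesting properties of the shadows in order to obtain quasi-independence. The converse Borel--Cantelli lemma then gives a set of positive measure, and an ergodicity theorem based on Link's Hopf--Tsuji--Sullivan dichotomy~\cite{Link} gives full measure. None of these steps is needed here. On the other hand, we do not recover their shadow estimates, or their Khinchin-type theorem for arbitrary slowly varying functions.

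In negative curvature, Paulin--Pollicott~\cite{PP} used mixing to prove spiraling laws for Gibbs measures. In Cayley graphs with a contracting element, Chawla--Choi--Tiozzo~\cite{CCT} showed that generic excursions are logarithmic up to multiplicative constants, by inserting a segment into geodesics which avoid it and counting the results. Our argument is in a similar spirit. It is modeled on the last exit decomposition, which shows that a transient Markov chain has finite Green function. The idea of deducing the convergence of a Poincar\'e series from the positive measure of a set of non-recurrent directions, without the geodesic flow, appears in Tukia's work on conical limit points~\cite{Tukia}; see also~\cite[Section 3]{MYJ}.

Among the auxiliary facts, Lemma~\ref{lem:morse} is standard, Lemma~\ref{lem:tube} and its compactness proof come from~\cite[Proposition 4.6]{BZ}, and the coset representatives in Section~\ref{s:zeroone} are chosen as in~\cite{BZ}. We include proofs of all of these.

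\subsection{Structure of the paper}

Sections~\ref{s:prelim} to~\ref{s:cocompact} contain the background and a few short lemmas. The bounded overlap property, which is the main step, is proved in Section~\ref{s:overlap}. Theorems~\ref{thm:zeroone} and~\ref{thm:main} follow in Sections~\ref{s:zeroone} and~\ref{s:loglaw}.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation and conventions}

From now on we assume the hypotheses of Theorem~\ref{thm:zeroone}, and we abbreviate $\delta := \delta(\Gamma)$ and $\delta_0 := \delta(\Gamma_0)$. The notation $f \lesssim g$ means that $f/g$ is bounded above, and $f \asymp g$ means that $f \lesssim g \lesssim f$. Geodesics have unit speed, $\Nc_R(\cdot)$ is the open $R$-neighborhood, and $\ell_\xi$ is the ray from $o$ to $\xi \in \partial X$. Note that $\phi$ is increasing, $\phi(0)=0$, and $\phi(s+t) \leq \phi(s)+\phi(t)$.

Since $\Gamma_0$ acts properly on $X$ and cocompactly on $\Cc$, the set $\Cc$ is closed. We write $\pi \colon X \to \Cc$ for the closest point projection, which commutes with $\Gamma_0$.

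For $A \subset \Gamma$, let
\[
P_A(t) := \sum_{\gamma \in A,\ \abs{\gamma} \leq t} e^{-\delta\abs{\gamma}},
\]
and let $N(t) := \#\{\gamma \in \Gamma : \abs{\gamma} \leq t\}$. As $\Gamma$ is infinite, Assumption~\eqref{a:count} forces $\delta>0$ and gives
\begin{equation}\label{eqn:linear}
P_\Gamma(t) = e^{-\delta t}N(t)+\delta\int_0^t e^{-\delta u}N(u)\,du \asymp t \quad \text{for } t \geq 1.
\end{equation}

\subsection{Key definitions}

The set $\Cc$ is \emph{Morse} if quasi-geodesics with endpoints in $\Cc$ stay within a distance of $\Cc$ which depends only on their quasi-geodesic constants. Two geodesic lines $c,c'$ are \emph{parallel} if $\dist(c(t),c'(t))$ is bounded. The subgroup $\Gamma_0$ is \emph{almost malnormal} if $\Gamma_0 \cap \alpha\Gamma_0\alpha^{-1}$ is finite whenever $\alpha \in \Gamma \smallsetminus \Gamma_0$. The group $\Gamma$ has \emph{rank one} if one of its elements has an axis bounding no flat half plane.

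\subsection{Convexity}

We use the following facts from~\cite[Chapters II.2 and II.8]{BH}. The distance between two linearly parametrized geodesics is a convex function, and the sets $\Nc_R(\Cc)$ are convex. Two rays $\ell,\ell'$ with the same endpoint satisfy $\dist(\ell(t),\ell'(t)) \leq \dist(\ell(0),\ell'(0))$ for all $t \geq 0$. The ray $\ell_\xi$ depends continuously on $\xi$, and for $x \in X$ the segments $[x,\ell_\xi(t)]$ converge to the ray from $x$ to $\xi$ as $t \to \infty$, both in the sense of locally uniform convergence.

\subsection{Patterson--Sullivan measures}

The Busemann function $\beta_\xi(x) := \lim_{t\to\infty} (\dist(x,\ell_\xi(t))-t)$ is $1$-Lipschitz and satisfies $\beta_\xi(\ell_\xi(t))=-t$. A \emph{Patterson--Sullivan measure} for $\Gamma$ of dimension $\delta$ is a Borel probability measure $\mu$ on $\partial X$ such that
\[
\mu(\gamma^{-1}A) = \int_A e^{-\delta\beta_\xi(\gamma o)}\,d\mu(\xi)
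\]
for all $\gamma \in \Gamma$ and all Borel sets $A$. We need only two immediate consequences. Since $\beta_\xi(\gamma o) \leq \abs{\gamma}$,
\begin{equation}\label{eqn:lower}
\mu(\gamma^{-1}A) \geq e^{-\delta\abs{\gamma}}\mu(A),
\end{equation}
and since $\mu(\gamma^{-1}A) \leq 1$,
\begin{equation}\label{eqn:upper}
\mu\big(\{\xi : \beta_\xi(\gamma o) \leq -t\}\big) \leq e^{-\delta t} \quad \text{for all } t \in \Rb.
\end{equation}

After normalization, $e^{-\delta\beta_\xi(o')}d\mu(\xi)$ is a Patterson--Sullivan measure for the base point $o'$, and it has the same null sets as $\mu$. So we may and do assume that $o \in \Cc$. We also fix $r>0$ such that every point of $\Cc$ is within $r$ of the orbit $\Gamma_0 o$.

\section{Morse subsets}\label{s:morse}

Cashen~\cite{Cashen} proved that a closed Morse subset of a $\CAT(0)$ space is \emph{strongly contracting}. For $\Cc$, this means that there is $D>0$ such that for all $x,y \in X$,
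\begin{equation}\label{eqn:contracting}
\dist(x,y) \leq \dist(x,\Cc) \implies \dist(\pi(x),\pi(y)) \leq D.
\end{equation}
Set $\sigma := 8D$.

\begin{lemma}\label{lem:morse}
Let $x,y \in X$. If $y \in \Cc$ or $\dist(\pi(x),\pi(y))>\sigma$, then there are points $u \in [x,y]$ and $v \in [u,y]$ with $\dist(u,\pi(x)) \leq \sigma$ and $\dist(v,\pi(y)) \leq \sigma$.
\end{lemma}

\begin{proof}
First consider a segment $[p,q]$ disjoint from $\Nc_{2D}(\Cc)$, and let $m := \dist(\pi(p),\pi(q))$. Its length is at most $\dist(p,\Cc)+m+\dist(q,\Cc)$. So we can cut it into an initial piece of length at most $\dist(p,\Cc)$, a final piece of length at most $\dist(q,\Cc)$, and at most $\frac{m}{2D}+1$ pieces of length at most $2D$. Applying~\eqref{eqn:contracting} to each piece gives $m \leq (\frac{m}{2D}+3)D$, that is, $m \leq 6D$.

Under either hypothesis, then, $[x,y]$ contains points at distance at most $2D$ from $\Cc$. Let $u$ be the first and $v$ the last. Either $u=x$ or $[x,u]$ is disjoint from $\Nc_{2D}(\Cc)$, so $\dist(\pi(u),\pi(x)) \leq 6D$ and $\dist(u,\pi(x)) \leq 8D$. The same reasoning applies to $v$.
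\end{proof}

\section{Convex cocompact subgroups}\label{s:cocompact}

The first result of this section is needed only to see that the constant in Theorem~\ref{thm:main} is finite.

\begin{lemma}\label{lem:gap}
If Assumptions~\eqref{a:malnormal} and~\eqref{a:count0} also hold, then $\delta_0<\delta$.
\end{lemma}

\begin{proof}
Fix $\alpha \in \Gamma \smallsetminus \Gamma_0$. The fibers of the map $(h,h') \mapsto h\alpha h'$ on $\Gamma_0 \times \Gamma_0$ have size at most $\#(\Gamma_0 \cap \alpha\Gamma_0\alpha^{-1})<\infty$. Hence $P_{\Gamma_0}(t)^2 \lesssim P_\Gamma(2t+\abs{\alpha}) \lesssim t$ for $t \geq 1$. If $\delta_0=\delta$, then Assumption~\eqref{a:count0} and $\inf Q>0$ would give $P_{\Gamma_0}(t) \gtrsim t$, a contradiction.
\end{proof}

Next we show that tameness is insensitive to the choice of radius and of ray.

\begin{lemma}\label{lem:tube}
For all $R,\epsilon>0$ there is $L>0$ such that every geodesic $c \colon [-L,L] \to \Nc_R(\Cc)$ satisfies $c(0) \in \Nc_\epsilon(\Cc)$.
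\end{lemma}

\begin{proof}
Otherwise there are geodesics $c_n \colon [-n,n] \to \Nc_R(\Cc)$ with $\dist(c_n(0),\Cc) \geq \epsilon$. After translating by $\Gamma_0$, the points $c_n(0)$ are bounded, so a subsequence converges to a geodesic line $c$ which stays within $R$ of $\Cc$ and has $c(0) \notin \Cc$. Parametrize the segment $[\pi(c(-n)),\pi(c(n))] \subset \Cc$ linearly by $[-n,n]$. By convexity it is within $R$ of $c$ at each time, and its speed tends to $1$ as $n \to \infty$. A subsequence of these segments therefore converges to a line in $\Cc$ parallel to $c$. This contradicts Assumption~\eqref{a:parallel}.
\end{proof}

\begin{lemma}\label{lem:transfer}
For all $\epsilon,R>0$ and $K \geq 0$ there is $K' \geq 0$ such that: if $\ell$ is an $(\epsilon,K)$-tame ray and $\ell'$ is a ray with the same endpoint and $\dist(\ell(0),\ell'(0)) \leq R$, then $\ell'$ is $(R,K')$-tame.
\end{lemma}

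\begin{proof}
Let $L$ be given by Lemma~\ref{lem:tube} for $2R$ and $\epsilon$. An $R$-excursion $[a,b]$ of $\ell'$ is a $2R$-excursion of $\ell$. So either $b-a<2L$, or $[a+L,b-L]$ is an $\epsilon$-excursion of $\ell$. In both cases $b-a \leq \phi(a+L)+K+2L$, and we can take $K' := \phi(L)+K+2L$.
\end{proof}

Decreasing the radius preserves tameness. Thus if $\xi \in \Tc_\kappa$, then for every ray $\ell$ limiting to $\xi$ and every $R>0$, there is $K$ such that $\ell$ is $(R,K)$-tame. In particular,
\[
\Tc_\kappa = \bigcup_{K \in \Nb} B_K, \quad \text{where} \quad B_K := \{\xi \in \partial X : \ell_\xi \text{ is $(2\sigma,K)$-tame}\}.
\]
Each $B_K$ is closed, because having a given interval as a $2\sigma$-excursion is an open condition on $\ell_\xi$.

\section{Translates of tame sets}\label{s:overlap}

For $M>0$, let
\[
S_M := \big\{\gamma \in \Gamma : \dist(o,\pi(\gamma o)) \geq \phi(\dist(\gamma o,\Cc))+M\big\}.
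\]

\begin{proposition}[Bounded overlap]\label{prop:overlap}
For every $K \geq 0$ there is $M>0$ such that
\[
\sup_{\eta \in \partial X} \#\{\gamma \in S_M : \gamma\eta \in B_K\} < \infty.
\]
\end{proposition}

\begin{proof}
Let $R := K+3\sigma$. By Lemma~\ref{lem:transfer}, there is $K'$ such that every ray which starts within $R$ of $o$ and ends in $B_K$ is $(R,K')$-tame. Set $M := K'+2R+\phi(\sigma)$ and fix $\eta \in \partial X$.

\medskip

\noindent\textbf{Claim:} If $\gamma \in S_M$ and $\gamma\eta \in B_K$, then $\ell_\eta$ has an $R$-excursion $[a,b]$ such that
\begin{itemize}
\item[(i)] $b-a>\phi(a)+K'$,
\item[(ii)] $\dist(\ell_\eta(b),\gamma^{-1}o) \leq R$, and
\item[(iii)] the ray $t \mapsto \ell_\eta(b+t)$ is $(R,K')$-tame.
\end{itemize}

\medskip

\noindent\emph{Proof of Claim:} Write $\xi := \gamma\eta$ and $x := \gamma o$, and let $y := \ell_\xi(t)$ for some $t \geq 0$. Lemma~\ref{lem:morse}, applied to $[y,o]$, gives a time $s$ with $\dist(\ell_\xi(s),\pi(y)) \leq \sigma$. By convexity $[0,s]$ is a $2\sigma$-excursion of $\ell_\xi$, so $s \leq K$. Hence
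\[
\dist(o,\pi(y)) \leq K+\sigma.
\]
It follows that $\dist(\pi(x),\pi(y)) \geq M-K-\sigma>\sigma$. By Lemma~\ref{lem:morse} again, $[x,y]$ passes within $\sigma$ of $\pi(x)$ and then within $K+2\sigma$ of $o$. As $t \to \infty$, these segments converge to the ray from $x$ to $\xi$, which is $\gamma\ell_\eta$. So there are times $a \leq b$ with
\[
\dist(\gamma\ell_\eta(a),\pi(x)) \leq \sigma \quad \text{and} \quad \dist(\gamma\ell_\eta(b),o) \leq K+2\sigma.
\]
By convexity $[a,b]$ is an $R$-excursion of $\gamma\ell_\eta$, and hence of $\ell_\eta$. The second inequality gives (ii). It also gives (iii), by the choice of $K'$ and the $\Gamma$-invariance of tameness. Finally, $a \leq \dist(x,\Cc)+\sigma$ and $\gamma \in S_M$, so
\[
b-a \geq \dist(o,\pi(x))-R > \phi(\dist(x,\Cc))+\phi(\sigma)+K' \geq \phi(a)+K',
\]
which is (i). \hfill $\blacktriangleleft$

\medskip

Now let $\gamma_1,\gamma_2$ be two elements as in the claim, with excursions $[a_1,b_1]$ and $[a_2,b_2]$, labeled so that $b_1 \leq b_2$. By (iii), the ray $\ell(t) := \ell_\eta(b_1+t)$ is $(R,K')$-tame. If $a_2 \geq b_1$, then $[a_2-b_1,b_2-b_1]$ is an $R$-excursion of $\ell$, and so
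\[
b_2-a_2 \leq \phi(a_2-b_1)+K' \leq \phi(a_2)+K',
\]
contrary to (i). Thus $a_2<b_1$. Then $[0,b_2-b_1]$ is an $R$-excursion of $\ell$, and so $b_2-b_1 \leq K'$. By (ii),
\[
\abs{\gamma_1\gamma_2^{-1}} = \dist(\gamma_1^{-1}o,\gamma_2^{-1}o) \leq K'+2R.
\]
Hence there are at most $N(K'+2R)$ such elements, a bound independent of $\eta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:zeroone}}\label{s:zeroone}

\subsection{The convergent case}

Suppose $\Sigma_\kappa<\infty$ and let $R := r+1$. For each pair $(g,h) \in \Gamma \times \Gamma_0$ with $\phi(\abs{g}) \leq \abs{h}$, let
\[
U_{g,h} := \{\xi \in \partial X : \beta_\xi(gho) \leq 4R-\abs{g}-\abs{h}\}.
\]
These pairs satisfy $\abs{g} \leq e^{\abs{h}/\kappa}$, so Equations~\eqref{eqn:upper} and~\eqref{eqn:linear} give
\[
\sum_{(g,h)} \mu(U_{g,h}) \lesssim \sum_{h \in \Gamma_0} e^{-\delta\abs{h}} P_\Gamma\big(e^{\abs{h}/\kappa}\big) \lesssim \Sigma_\kappa < \infty.
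\]
By the Borel--Cantelli lemma, it suffices to show that each $\xi \notin \Tc_\kappa$ lies in $U_{g,h}$ for infinitely many pairs.

For such $\xi$, the ray $\ell_\xi$ has $1$-excursions $[a,b]$ with $b-a-\phi(a)$ arbitrarily large. Given one, the points $\ell_\xi(a)$ and $\ell_\xi(b)$ are within $1$ of the same translate of $\Cc$. So there are $g \in \Gamma$ and $h \in \Gamma_0$ with
\[
\dist(go,\ell_\xi(a)) \leq R \quad \text{and} \quad \dist(gho,\ell_\xi(b)) \leq R.
\]
Then $\abs{g} \leq a+R$, and $\abs{h}$ differs from $b-a$ by at most $2R$. Hence
\[
\beta_\xi(gho) \leq R-b \leq 4R-\abs{g}-\abs{h}
\]
and
\[
\abs{h}-\phi(\abs{g}) \geq b-a-\phi(a)-2R-\phi(R).
\]
The last quantity can be made arbitrarily large, so we obtain infinitely many pairs with $\xi \in U_{g,h}$. \qed

\subsection{The divergent case}

We suppose that $\mu(\Tc_\kappa)>0$ and show that $\Sigma_\kappa<\infty$. Fix $K$ with $\mu(B_K)>0$ and let $M$ be given by Proposition~\ref{prop:overlap}. By Equation~\eqref{eqn:lower},
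\begin{equation}\label{eqn:finite}
\mu(B_K)\sum_{\gamma \in S_M} e^{-\delta\abs{\gamma}} \leq \sum_{\gamma \in S_M} \mu(\gamma^{-1}B_K) = \int \#\{\gamma \in S_M : \gamma\eta \in B_K\}\,d\mu(\eta) < \infty.
\end{equation}
In particular $\sum_{h \in \Gamma_0} e^{-\delta\abs{h}}<\infty$, since $S_M$ contains every $h \in \Gamma_0$ with $\abs{h} \geq M$.

Each coset $\Gamma_0\gamma$ contains an element $g$ with $\dist(o,\pi(go)) \leq r$. Let $G$ consist of one such element from each coset, so that each element of $\Gamma$ is uniquely a product $hg$ with $h \in \Gamma_0$ and $g \in G$. By Lemma~\ref{lem:morse}, the segment $[go,h^{-1}o]$ passes within $\sigma+r$ of $o$. Thus, with $C := 2\sigma+2r$,
\[
\abs{h}+\abs{g}-C \leq \abs{hg} \leq \abs{h}+\abs{g}.
\]
It follows that $P_\Gamma(t) \leq e^{\delta C}P_G(t+C)\sum_{h \in \Gamma_0} e^{-\delta\abs{h}}$. So Equation~\eqref{eqn:linear} gives
\begin{equation}\label{eqn:cosets}
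P_G(t) \gtrsim t \quad \text{for all large } t.
\end{equation}

For $h \in \Gamma_0$ and $g \in G$ we have $\dist(o,\pi(hgo)) \geq \abs{h}-r$ and $\dist(hgo,\Cc) \leq \abs{g}$. Hence $hg \in S_M$ as soon as $\phi(\abs{g}) \leq \abs{h}-r-M$, that is, as soon as
\[
\abs{g} \leq t_h := e^{(\abs{h}-r-M)/\kappa}-1.
\]
Then Equation~\eqref{eqn:finite} implies that
\[
\sum_{h \in \Gamma_0} e^{-\delta\abs{h}}P_G(t_h) \leq \sum_{\gamma \in S_M} e^{-\delta\abs{\gamma}} < \infty.
\]
By Equation~\eqref{eqn:cosets}, $P_G(t_h) \gtrsim e^{\abs{h}/\kappa}$ for all but finitely many $h$. Therefore $\Sigma_\kappa<\infty$. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{s:loglaw}

Assumption~\eqref{a:count0} implies that $\Gamma_0$ is infinite, so Theorem~\ref{thm:zeroone} applies. Let $\kappa_* := 1/(\delta-\delta_0)$. This number is finite by Lemma~\ref{lem:gap}, although the argument below also allows $\kappa_*=\infty$.

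Since $\Gamma_0$ is infinite, the series $\sum_{h \in \Gamma_0} e^{-s\abs{h}}$ converges for $s>\delta_0$ and diverges for all real $s<\delta_0$. So $\Sigma_\kappa$ is finite for $\kappa>\kappa_*$ and infinite for $0<\kappa<\kappa_*$. By Theorem~\ref{thm:zeroone}, $\mu$-almost every $\xi$ lies in $\Tc_\kappa$ for every rational $\kappa>\kappa_*$ and for no rational $\kappa \in (0,\kappa_*)$. Fix such a point $\xi$, a ray $\ell$ limiting to $\xi$, and $\epsilon>0$. Let
\[
\lambda := \limsup_{t\to\infty} \frac{\mathfrak p_{\Cc,\epsilon}(\ell,t)}{\log t}.
\]

If $\kappa>\kappa_*$ is rational, then $\ell$ is $(\epsilon,K)$-tame for some $K$, by Lemma~\ref{lem:transfer}. An $\epsilon$-excursion $[a,b]$ containing $t$ then has length at most $\phi(a)+K \leq \kappa\log(1+t)+K$. So $\lambda \leq \kappa$, and hence $\lambda \leq \kappa_*$.

If $\lambda<\kappa_*$, choose a rational $\kappa \in (\lambda,\kappa_*)$. There is $t_0$ such that $\mathfrak p_{\Cc,\epsilon}(\ell,t) \leq \phi(t)$ for all $t \geq t_0$. An $\epsilon$-excursion $[a,b]$ of $\ell$ then satisfies $b-a \leq \phi(a)$ if $a \geq t_0$, and $b \leq t_0+\phi(t_0)$ if $a<t_0$. So $\ell$ is $(\epsilon,t_0+\phi(t_0))$-tame, which contradicts $\xi \notin \Tc_\kappa$. Thus $\lambda=\kappa_*$. \qed

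\end{document}
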